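# Beyond the ideal condensate: micromotion of an interacting Bose gas in a periodically driven optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in continuous space, with a smooth repulsive interaction, in an optical lattice whose phase oscillates at a high frequency $\omega$. For a gas prepared in the ground state of the averaged Hamiltonian, we prove that the shot-to-shot statistics of the momentum side peaks follow from this ground state and a periodic phase imprint. The micromotion is of order $\omega^{-1}$, while the error on the mean populations is at most $C\omega^{-2+\eta}(1+t)^2$ for any $\eta>0$ and $t\le\omega$. The constant is independent of $N$ and of the size of the cloud. Neither weak coupling, nor a gap, nor condensation is assumed. We deduce a Kolmogorov-Smirnov bound for unsynchronized measurements of the side-peak imbalance, and the momentum left behind by a quench of the driving amplitude.

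## I. Introduction

Fast periodic forcing is a standard way of reshaping the Hamiltonian of a quantum gas [1]. The slow motion of the atoms is governed by an averaged Hamiltonian. On top of it comes a micromotion at the driving frequency, which formal expansions describe through a periodic "kick" operator [2–4]. Its interplay with interactions has been studied perturbatively in Hubbard models [5] and experimentally for pairs of atoms [6].

Arnal *et al.* [7] detected the micromotion of a condensate in a phase-modulated lattice through the statistics of unsynchronized time-of-flight images. They compared the distribution of the side-peak imbalance with a formula obtained at first order in $1/\omega$. That formula treats all atoms as occupying one noninteracting wave function, and it comes without an error bound.

The rigorous results known to us do not extend it to a large interacting cloud. For lattice systems with bounded local terms, effective Hamiltonians are valid uniformly in the volume, for times exponential or almost exponential in $\omega$ [8,9]. For bosons in the continuum, however, both the kinetic energy and the local density are unbounded. Burgarth *et al.* [10] recently justified the Floquet-Magnus expansion to all orders for unbounded Hamiltonians. Their estimates concern the state vector of a fixed system and provide no uniformity in $N$. A small error per atom can already make two $N$-body states nearly orthogonal.

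Here we establish the micromotion law for the full many-body dynamics, with errors that stay small in the thermodynamic limit. Section II gives the model and the results. In Sec. III we bound the absorbed energy, using the fact that no operation can bring the gas below its ground-state energy. Section IV turns this bound into the statistics of the side peaks. Section V treats the centre-of-mass motion and quenches.

## II. The averaged Hamiltonian and the kick

We measure lengths in units of the inverse lattice wave number $1/k$ and energies in units of $E_L=\hbar^2k^2/2m$, and we set $\hbar=1$. The atoms move in dimension $d\le3$, with $\mathbf r=(x,\mathbf r_\perp)$ and $p=-i\partial_x$. The Hamiltonian is

$$
H(t)=\sum_{j=1}^N\Big[-\nabla_j^2+V_0(\mathbf r_j)-\frac s2\cos(x_j-\xi\sin\theta)\Big]+\sum_{i<j}w(\mathbf r_i-\mathbf r_j),\tag{1}
$$

with $s>0$ and $\theta=\theta_0+\omega t$. The amplitude $\xi$ is called $2\varphi_0$ in Ref. [7]. We allow two geometries:

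- A harmonic trap, $V_0=\sum_a\Omega_a^2r_a^2$ with $0<\Omega_a\le1$. We then set $\rho=N\Omega_1\cdots\Omega_d$.
- A periodic box with $V_0=0$, whose sides are at least $2\pi$ and which holds a whole number of lattice periods. Then $\rho$ is the density.

The interaction is $w=gw_0$, periodized in the box, with $g\ge0$. The profile $w_0$ is even, positive and integrable, and its partial derivatives of each order $n$ obey

$$
|\partial^nw_0|\le C_nw_0 .\tag{2}
$$

Examples are the soft-core van der Waals potential $(1+|\mathbf r|^6)^{-1}$ and $\exp(-\sqrt{1+|\mathbf r|^2})$, with any fixed range.

Throughout, the constants $C,c>0$ may depend on $d$, $s$, $\xi$, $w_0$, on upper bounds for $g$ and $g\rho$, and on the quantities $\eta$ and $f$ introduced below. **They do not depend on $N$, $\omega$, $t$, or the size of the box or trap.** We work with smooth, rapidly decreasing wave functions, and operator inequalities are meant for expectation values.

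After adding an irrelevant constant to $H$, its time average is

$$
\bar H=\sum_jh_j+\sum_{i<j}w_{ij},\qquad h=-\nabla^2+v,\qquad v=V_0+1+\frac s2-\frac{s_{\rm eff}}2\cos x,\tag{3}
$$

where $s_{\rm eff}=sJ_0(\xi)$ and $w_{ij}=w(\mathbf r_i-\mathbf r_j)$. We have $v\ge1$, and each derivative of $v$ is $O(\sqrt v)$.

By the Perron-Frobenius theorem [11], the lowest eigenvalue $E_N$ of $\bar H$ over all wave functions, symmetric or not, is simple. Its eigenfunction $\Psi_0$ is positive and therefore bosonic. We write $\langle\cdot\rangle_0$ for averages in $\Psi_0$.

For $n<N$, add one atom to the $n$-atom ground state, in the normalized orbital proportional to $e^{-V_0/2}$. This costs at most $\mu=C(1+g\rho)$, and we take $\mu\ge1$. Hence

$$
E_{N-n}\ge E_N-\mu n,\qquad N\le\bar H\le K+\mu N,\qquad K\equiv\bar H-E_N\ge0 .\tag{4}
$$

The oscillating part of the lattice is removed by the usual kick [2,3],

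$$
U(\theta)=\exp\Big[-\frac i\omega\sum_jF(x_j,\theta)\Big],\qquad F=-\frac s2\big[\alpha(\theta)\cos x+\beta(\theta)\sin x\big],\tag{5}
$$

$$
\alpha=\sum_{\ell\ge1}\frac{J_{2\ell}(\xi)}{\ell}\sin2\ell\theta,\qquad \beta=-2\sum_{\ell\ge0}\frac{J_{2\ell+1}(\xi)}{2\ell+1}\cos(2\ell+1)\theta .\tag{6}
$$

These functions satisfy $\alpha'=\cos(\xi\sin\theta)-J_0(\xi)$ and $\beta'=\sin(\xi\sin\theta)$. We write the exact state as $\Psi(t)=U(\theta)\Phi(t)$ and define its excess energy per atom,

$$
\varepsilon(t)=\langle\Phi(t)|K|\Phi(t)\rangle/N .
$$

Our main initial condition is $\Phi(0)=\Psi_0$. Since $U(\pi/2)=1$, it is realized by preparing the ground state of a static lattice of depth $s_{\rm eff}$ and switching to the shaken lattice at a turning point of its motion.

A ballistic time-of-flight image measures the momenta of the atoms. Weighting the image with a real function $f$ gives one sample of

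$$
D=\frac1N\sum_jf(p_j).\tag{7}
$$

To specify the allowed weights, fix $\kappa$ with $|\partial_x\ln v|,|\partial_x\ln w_0|\le2\kappa$. For $G(p)=\int\hat G(y)e^{ipy}dy$, let

$$
\|G\|_*=\int e^{\kappa|y|}|\hat G(y)|\,dy .
$$

This norm is submultiplicative and is unchanged by shifts of $p$. We require $\|p^nf\|_*<\infty$ for $n=0,1,2$, which holds for any finite momentum window blurred by a Gaussian resolution. The side-peak imbalance corresponds to the difference of two such windows centred at $p=\pm1$.

**Theorem.** *Fix $0<\eta<1$ and put $\delta=\omega^{-2+\eta}$. The following bounds hold for all $N$, all $\omega\ge C$ and all $0\le t\le\omega$. For any initial state,*

$$
\sqrt{\varepsilon(t)}\le C\big[\sqrt{\varepsilon(0)}+\delta(1+t)\big].\tag{8}
$$

*If $\Phi(0)=\Psi_0$, then for every real $u$,*

$$
\Big|\langle e^{iuD}\rangle_{\Psi(t)}-\langle U^\dagger(\theta)e^{iuD}U(\theta)\rangle_0\Big|\le C|u|\,\delta(1+t)^2+C\,\frac{u^2(1+t)}N .\tag{9}
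$$

*For the same initial state, $D$ and the total momentum $P=\sum_jp_j$ have the mean values*

$$
\langle D\rangle_{\Psi(t)}=\langle D\rangle_0+\frac{s}{2\omega}\,\mathcal C_f\,\beta(\theta)+O\big(\delta(1+t)^2\big),\tag{10}
$$

$$
\frac1N\langle P\rangle_{\Psi(t)}=\frac s{2\omega}\langle\cos x_1\rangle_0\,\beta(\theta)+O\big(\delta(1+t)\big),\tag{11}
$$

*where $\mathcal C_f=\big\langle e^{ix_1}[f(p_1+1)-f(p_1)]\big\rangle_0$ is real.*

Interactions thus change the amplitude of the leading micromotion, but neither its waveform nor its phase. At fixed time the error has the order of the first neglected term of the formal expansion, up to the factor $\omega^\eta$. It is small compared with $1/\omega$ for $t\ll\omega^{(1-\eta)/2}$ in Eq. (10), and for $t\ll\omega^{1-\eta}$ in Eq. (11).

## III. Energy absorbed from the drive

The kick commutes with the interaction, and $U^\dagger p_jU=p_j-\partial_xF(x_j,\theta)/\omega$. Therefore $\Phi$ evolves exactly under

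$$
H'=\bar H+\frac1\omega\sum_{\nu=1,2}\gamma_\nu(\theta)\,\mathcal J_\nu+\frac1{\omega^2}S(\theta).\tag{12}
$$

Here $\gamma_1=-s\alpha/2$, $\gamma_2=s\beta/2$, and

$$
\mathcal J_\nu=\sum_j\{p_j,\phi_\nu(x_j)\},\qquad \phi_1=\sin x,\quad\phi_2=\cos x,\qquad S=\sum_j[\partial_xF(x_j,\theta)]^2 .
$$

We first derive two static consequences of $K\ge0$, and then use them to control $\varepsilon(t)$.

### A. Observables move slowly at low energy

We say that a Hermitian operator $Q$ has *size* $a$ if

$$
\pm i[\bar H,Q]\le a\bar H,\qquad\pm[Q,[Q,\bar H]]\le a^2\bar H .
$$

The following is a quantitative form of the passivity of ground states [12].

**Lemma 1.** *If $Q$ has size $a$, then for $|\lambda|\le1/a$ and $0<z\le1$,*

$$
\pm i[\bar H,Q]\le Ca\,(K/z+zN),\qquad e^{i\lambda Q}Ke^{-i\lambda Q}\le C(K+\lambda^2a^2N).\tag{13}
$$

*In particular, in a state with $\langle K\rangle=N\varepsilon$,*

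$$
|\langle i[\bar H,Q]\rangle|\le CaN(\sqrt\varepsilon+\varepsilon).\tag{14}
$$

*Proof.* The first size condition and Gronwall's inequality give $e^{i\lambda Q}\bar He^{-i\lambda Q}\le e^{a|\lambda|}\bar H$. Taylor's formula and the second condition then give

$$
e^{i\lambda Q}\bar He^{-i\lambda Q}\le\bar H+i\lambda[Q,\bar H]+2\lambda^2a^2\bar H .\tag{15}
$$

The left side is at least $E_N$ for both signs of $\lambda$, so $\pm i\lambda[Q,\bar H]\le K+2\lambda^2a^2\bar H$. Taking $\lambda=z/a$ and using Eq. (4) gives the first bound in (13). Substituting the same inequality into Eq. (15) gives the second. Equation (14) follows by optimizing $z$. ∎

We will use three kinds of operators.

(i) *Functions of the positions.* Let $b$ be real, with $|\nabla_jb|\le a\sqrt{v(\mathbf r_j)}$ for all $j$. Then $b$ has size $2a$. This follows from $i[\bar H,b]=\sum_j\{-i\nabla_j,\nabla_jb\}$, the Cauchy-Schwarz inequality, and $[b,[b,\bar H]]=-2\sum_j|\nabla_jb|^2$. In particular, $S$ has size $C$.

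(ii) *One-body operators.* Let $Q=\sum_jq_j$, where $q=\sum_{|\ell|\le C}e^{i\ell x}G_\ell(p)$ is Hermitian and $\sum_\ell\|G_\ell\|_*\le a$. Then $\|Q\|\le aN$, and $Q$ has size $Ca$.

To see this, note that $e^{i\ell x}e^{ipy}$ multiplies each of $\|h^{1/2}\psi\|$ and $\|w_{12}^{1/2}\psi\|$ by at most $Ce^{\kappa|y|}$, whichever atom it acts on. Hence $q$ multiplies them by at most $Ca$. Expand the single and double commutators of $q_j$ with $h_j$, and of $q_i+q_j$ with $w_{ij}$. The Cauchy-Schwarz inequality bounds them by $Ca$ and $Ca^2$, respectively, times $h_j$ or $w_{ij}$.

(iii) *The currents $\mathcal J_\nu$.* Their time derivative under $\bar H$ is

$$
\Pi_\nu\equiv i[\bar H,\mathcal J_\nu]=\sum_j\big[4p_j\phi_\nu'(x_j)p_j+c_\nu(\mathbf r_j)+\tilde n_{\nu j}\big],\tag{16}
$$

where

$$
c_\nu=-\phi_\nu'''-2\phi_\nu\partial_xv,\qquad\tilde n_{\nu j}=-2\phi_\nu(x_j)\sum_{k\ne j}(\partial_xw)(\mathbf r_j-\mathbf r_k).
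$$

By Eq. (2), $\pm\Pi_\nu\le C\bar H$. A second commutator with $\mathcal J_\nu$ has the same structure: a kinetic term with bounded coefficient, a potential $O(\sqrt v)$, and a pair term $O(w)$. Thus $\mathcal J_\nu$ has size $C$.

### B. Fast atoms and crowded atoms

An atom can respond at frequency $\omega$ if it is very fast or has very many neighbours. The rarity of high occupations has been used as a statistical explanation of slow heating in the Bose-Hubbard model [13]. We need an operator inequality, valid in every state.

For an integer $m\ge2$ and a large cutoff $\Lambda$, define

$$
n_j=\sum_{k\neq j}w_{jk},\qquad\tau=\Lambda^{-2m},\qquad M(p)=(1+\tau p^{2m})^{-1},\qquad M_j=M(p_j).
$$

**Lemma 2.** *For $\Lambda\ge C$, with constants that may depend on $m$,*

$$
\sum_jn_j\mathbf 1_{\{n_j>\Lambda\}}+\sum_j(1+p_j^2)(1-M_j)\le C(K+\tau N).\tag{17}
$$

*Proof.* We remove the offending atoms and compare the energy of the others with their ground-state energy. The tools are the IMS formula [14] and many-body localization in the geometric sense of Ref. [15]. For a set $I$ of atoms, let $\bar H_{I^c}$ be the Hamiltonian of the remaining ones. By Eq. (4), $\bar H_{I^c}\ge E_N-\mu|I|$.

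*Crowded atoms.* Let $\tan\vartheta_j=[(1+n_j)/\Lambda]^m$, and set

$$
\chi_I=\prod_{j\in I}\sin\vartheta_j\prod_{j\notin I}\cos\vartheta_j .
$$

With $\nabla$ the gradient in all coordinates, $\sum_I\chi_I^2=1$ and $\sum_I|\nabla\chi_I|^2=\sum_j|\nabla\vartheta_j|^2$. Equation (2) gives $|\nabla n_j|\le Cn_j$, so that $|\nabla\vartheta_j|\le C\sin\vartheta_j$.

The IMS formula reads $\bar H=\sum_I(\chi_I\bar H\chi_I-|\nabla\chi_I|^2)$. In its term $I$ we use $\bar H\ge\bar H_{I^c}+\frac12\sum_{j\in I}n_j$, and obtain

$$
K\ge\sum_j\sin^2\vartheta_j\,(n_j/2-C_1).
$$

If $n_j\ge4C_1$, the bracket is at least $n_j/4$. Otherwise $\sin^2\vartheta_j\le C\tau$. Since $\sin^2\vartheta_j\ge1/2$ for $n_j>\Lambda$, the first sum in (17) is bounded as claimed.

*Fast atoms.* Let $T_I=\prod_{j\in I}(1-M_j^2)^{1/2}\prod_{j\notin I}M_j$. Summing $T_I\bar H_{I^c}T_I\ge(E_N-\mu|I|)T_I^2$ over $I$ gives

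$$
\sum_jM_jh_jM_j+\sum_{i<j}M_iM_jw_{ij}M_iM_j\ge E_N-\mu\sum_j(1-M_j^2).\tag{18}
$$

We claim that $MRM\le(1+C\tau)R$ for any positive function $R(x)$ with $|R^{(n)}|\le C_nR$. The operator $R^{1/2}p^{2m}R^{-1/2}$ equals $p^{2m}$ plus lower-order terms, whose coefficients are bounded together with their derivatives. Its real part is therefore at least $-C$. This is Gårding's inequality: integrate by parts until no factor carries more than $m$ derivatives, and absorb the lower-order terms in $p^{2m}$.

For $\psi=(1+\tau p^{2m})\varphi$, it follows that

$$
\langle\psi|R|\psi\rangle\ge\langle\varphi|R|\varphi\rangle+2\tau\,{\rm Re}\langle\varphi|Rp^{2m}|\varphi\rangle\ge(1-C\tau)\langle\varphi|R|\varphi\rangle .
$$

Since $\varphi=M\psi$, this proves the claim.

Apply the claim once to $v$ and twice to $w_{ij}$, with the other coordinates fixed. Also use $M(-\nabla^2)M\le-\nabla^2-(1-M^2)p^2$. Equation (18) becomes

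$$
\sum_j(1-M_j^2)(p_j^2-\mu)\le K+C\tau\bar H\le C(K+\tau N).
$$

If $p^2\ge2\mu$, then $p^2-\mu\ge(1+p^2)/4$. Otherwise $1-M^2\le C\tau$. Finally $1-M\le1-M^2$, which completes the proof. ∎

### C. A slowly varying energy

From Eq. (12), with averages taken in $\Phi(t)$,

$$
\frac{d\langle K\rangle}{dt}=-\frac1\omega\sum_\nu\gamma_\nu\langle\Pi_\nu\rangle-\frac1{\omega^2}\langle i[\bar H,S]\rangle .\tag{19}
$$

Lemma 1 alone would give $\sqrt\varepsilon\lesssim t/\omega$, which is as large as the micromotion. To do better we integrate the oscillating term by parts in time, as is usual in averaging [10]. This requires truncating $\Pi_\nu$ first.

Take a smooth function $0\le\zeta\le1$ that equals $1$ on $[0,1]$ and vanishes beyond $2$. Define

$$
Q_\nu=\sum_j4M_jp_j\phi_\nu'(x_j)p_jM_j+b_\nu,\qquad b_\nu=\sum_j\big[c_\nu(\mathbf r_j)+\tilde n_{\nu j}\,\zeta(n_j/\Lambda)\big].
$$

*The discarded part is small.* Its potential part is bounded by $C\sum_jn_j\mathbf 1_{\{n_j>\Lambda\}}$. Its kinetic part connects only the momenta $p$ and $p+1$, with a matrix element of modulus

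$$
2|p(p+1)|\,[1-M(p)M(p+1)].
$$

Because $1-M(p\pm1)\le C[1-M(p)+\tau]$, this element is at most $C(1+p^2)[1-M(p)+\tau]$. The same bound holds with $p+1$ in place of $p$. The Cauchy-Schwarz inequality and Lemma 2 now give

$$
\pm(\Pi_\nu-Q_\nu)\le C(K+\tau N).\tag{20}
$$

*The retained part has controlled commutators.* Put $Q_{\nu\nu'}=i[\mathcal J_{\nu'},Q_\nu]$.

Consider first the one-body part of $Q_\nu$, commuted at most twice with $\mathcal J_{1,2}$ or $S$. Each resulting term is $e^{i\ell x}$ times two shifted factors $M$ and a polynomial in $p$ of degree at most four. For $n\le2$, the Fourier transform of $p^n/(1+p^{2m})$ decays exponentially, so scaling gives $\|p^nM\|_*\le C\Lambda^n$. All these operators are therefore of kind (ii), with $a=C\Lambda^4$.

Next consider $b_\nu$. On functions, $i[\mathcal J_{\nu'},\cdot\,]$ acts as $2\sum_k\phi_{\nu'}(x_k)\partial_{x_k}$. It maps $n_j$ and $\tilde n_{\nu j}$ to sums over $k\ne j$ of pair functions which, with all their derivatives, are $O(w_{jk})$. Let $B_j$ stand for $\tilde n_{\nu j}\zeta(n_j/\Lambda)$ or for its commutator with $i\mathcal J_{\nu'}$. The chain rule gives

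$$
|\nabla_jB_j|\le C\Lambda,\qquad|\nabla_kB_j|\le Cw_{jk}\mathbf 1_{\{n_j\le2\Lambda\}}\quad(k\ne j).
$$

To sum over $j$, divide space into cells with sides between $1$ and $2$. Two atoms in the same cell have $w\ge cg$. If a cell holds $L$ atoms, one of which has $n_j\le2\Lambda$, then $cg(L-1)\le2\Lambda$ and hence $gL\le C\Lambda$. By Eq. (2), the maximum of $w_0$ on any translated cell is at most $C$ times its integral over that cell. Consequently,

$$
\sum_{j\ne k}w_{jk}\mathbf 1_{\{n_j\le2\Lambda\}}\le C\Lambda\int w_0 .
$$

Thus $b_\nu$ and $i[\mathcal J_{\nu'},b_\nu]$ are of kind (i), with $a=C\Lambda$. They commute with $S$, and their commutators with $\mathcal J_{1,2}$ are bounded by $C\Lambda\sum_k\sqrt{v(\mathbf r_k)}\le C\Lambda\bar H$.

Altogether, $Q_\nu$ and $Q_{\nu\nu'}$ are each a sum of two operators of size $C\Lambda^4$. Using Eq. (12) for the time derivative, we also have

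$$
|\langle Q_{\nu\nu'}\rangle|+|\langle[S,Q_\nu]\rangle|+\Big|\frac{d\langle Q_{\nu\nu'}\rangle}{dt}\Big|\le C\Lambda^4N(1+\varepsilon).\tag{21}
$$

*The modified energy.* Let $\Gamma_\nu$ be the periodic primitive of $\gamma_\nu$ with zero mean. Every product $\Gamma_\nu\gamma_{\nu'}$ also has zero mean. For $\nu=\nu'$ it is a total derivative. For $\nu\ne\nu'$, one factor contains only even harmonics and the other only odd ones. Hence $\Gamma_\nu\gamma_{\nu'}$ has a bounded periodic primitive $\Gamma_{\nu\nu'}$. Define

$$
\mathcal E=\langle K\rangle+\frac1{\omega^2}\sum_\nu\Gamma_\nu\langle Q_\nu\rangle-\frac1{\omega^4}\sum_{\nu,\nu'}\Gamma_{\nu\nu'}\langle Q_{\nu\nu'}\rangle .
$$

In its derivative the terms of order $\omega^{-3}$ cancel, leaving

$$
\begin{aligned}
\dot{\mathcal E}={}&-\frac1\omega\sum_\nu\gamma_\nu\langle\Pi_\nu-Q_\nu\rangle+\frac1{\omega^2}\Big\langle i\Big[\bar H,\sum_\nu\Gamma_\nu Q_\nu-S\Big]\Big\rangle\\
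&+\frac1{\omega^4}\sum_\nu\Gamma_\nu\langle i[S,Q_\nu]\rangle-\frac1{\omega^4}\sum_{\nu,\nu'}\Gamma_{\nu\nu'}\frac{d\langle Q_{\nu\nu'}\rangle}{dt}.
\end{aligned}
$$

Choose $\Lambda=\omega^{\eta/4}$ and $m\ge6/\eta$, so that $\Lambda^4/\omega^2=\delta$ and $\tau\le\omega^{-3}$. Equations (20), (14) and (21) give

$$
\frac{|\dot{\mathcal E}|}N\le C\Big[\frac{\varepsilon+\tau}\omega+\delta(\sqrt\varepsilon+\varepsilon)+\frac{\delta}{\omega^2}(1+\varepsilon)\Big].\tag{22}
$$

Equation (14) for $\mathcal J_\nu$, together with Eq. (20), gives $|\langle Q_\nu\rangle|\le CN(\sqrt\varepsilon+\varepsilon+\tau)$. For large $\omega$ it follows that $|\mathcal E/N-\varepsilon|\le\varepsilon/2+C_2\delta^2$.

The quantity $Y=\mathcal E/N+(C_2+1)\delta^2$ therefore satisfies

$$
\varepsilon/2+\delta^2\le Y\le C(\varepsilon+\delta^2).
$$

Equation (22) becomes $\dot Y\le C(Y/\omega+\delta\sqrt Y)$. Integrating,

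$$
\sqrt{Y(t)}\le\big[\sqrt{Y(0)}+C\delta t\big]e^{Ct/\omega},
$$

which proves Eq. (8).

## IV. Statistics of the many-body micromotion

From now on $\Phi(0)=\Psi_0$, so that $\sqrt\varepsilon\le C\delta(1+t)\le1$ for $t\le\omega$.

### A. Single shots

Fix the measurement time and call its driving phase $\theta_f$. Up to $C\omega^{-2}$ in operator norm, $U^\dagger(\theta_f)DU(\theta_f)$ equals the time-independent operator

$$
O=D+\frac i\omega\Big[\sum_jF(x_j,\theta_f),D\Big].
$$

At earlier times we follow the corrected observable

$$
\tilde O(t)=O-\frac1{\omega^2}\sum_\nu\Gamma_\nu(\theta)\,i[\mathcal J_\nu,O].
$$

By the assumption on $f$, $N\tilde O$ is of kind (ii), with size $a\le C$, and $\|\tilde O-O\|\le C\omega^{-2}$. For Hermitian operators, $\|e^{iuA}-e^{iuB}\|\le|u|\,\|A-B\|$. It is thus enough to bound the change of $\langle e^{iu\tilde O}\rangle_{\Phi}$ between time zero and the measurement.

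The correction cancels the term of order $1/\omega$ in the equation of motion:

$$
\partial_t\tilde O+i[H',\tilde O]=i[\bar H,\tilde O]+\mathcal R,\qquad\|\mathcal R\|\le C\omega^{-2}.
$$

Here $\mathcal R$ consists of $i[S,\tilde O]/\omega^2$ and of double commutators of $O$ with the currents, divided by $\omega^3$. Duhamel's formula gives

$$
\frac d{dt}\langle e^{iu\tilde O}\rangle=iu\int_0^1\big\langle e^{i\lambda u\tilde O}\big(i[\bar H,\tilde O]+\mathcal R\big)e^{i(1-\lambda)u\tilde O}\big\rangle\,d\lambda .\tag{23}
$$

We may assume $|u|\le N/a$, since otherwise Eq. (9) is trivial. By the second bound in (13), the two states $\Phi_1=e^{-i\lambda u\tilde O}\Phi$ and $\Phi_2=e^{i(1-\lambda)u\tilde O}\Phi$ have excess energy per atom at most $C(\varepsilon+u^2/N^2)$.

By the first bound in (13), $\pm i[\bar H,\tilde O]\le\mathcal M$ with $\mathcal M=C[K/(Nz)+z]$. Choosing $z=\min(1,\sqrt\varepsilon+|u|/N)$, we find

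$$
|\langle\Phi_1|i[\bar H,\tilde O]|\Phi_2\rangle|\le\langle\mathcal M\rangle_{\Phi_1}^{1/2}\langle\mathcal M\rangle_{\Phi_2}^{1/2}\le C\big(\sqrt\varepsilon+|u|/N\big).
$$

Inserting this in Eq. (23) and integrating over time proves Eq. (9).

### B. Mean populations

Dividing Eq. (9) by $u$ and letting $u\to0$ gives $\langle D\rangle_{\Psi(t)}=\langle O\rangle_0+O(\delta(1+t)^2)$.

Complex conjugation combined with spatial inversion leaves $\Psi_0$, $p$ and $e^{ix}$ unchanged, so $\mathcal C_f$ is real. From $[e^{ix},f(p)]=e^{ix}[f(p)-f(p+1)]$ we then obtain

$$
\langle i[\cos x_1,f(p_1)]\rangle_0=0,\qquad\langle i[\sin x_1,f(p_1)]\rangle_0=-\mathcal C_f .
$$

With Eq. (5), this proves Eq. (10).

As a check, take the ideal gas in the box, with orbital $\sum_\ell c_\ell e^{i\ell x}$. Let $f(\pm1)=\pm1$ and let $f$ vanish at the other integers. Then $\mathcal C_f=2c_1(c_0-c_2)$, and the leading term of Eq. (10) is the imbalance

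$$
-\frac{2s}\omega\,c_1(c_0-c_2)\sum_{\ell\ge0}\frac{J_{2\ell+1}(\xi)}{2\ell+1}\cos(2\ell+1)\theta .
$$

This is the formula of Ref. [7] in our units. In the interacting gas, the products of condensate amplitudes are replaced by elements of the exact one-body density matrix between the momenta $p$ and $p+1$. The result applies equally to superfluid and insulating ground states.

### C. Unsynchronized shots

Let $f$ be odd, so that $\langle D\rangle_0=0$, and suppose that $A=s\mathcal C_f/2\omega\neq0$. Let $0<\xi<\pi$, a range that contains the amplitude used for the statistical analysis of Ref. [7]. Then $\beta$ is even and increases on $[0,\pi]$.

Suppose that the release time is uniformly distributed over one period, $[t_0,t_0+2\pi/\omega]\subset[0,\omega]$. Denote by $\sigma_N$ the largest standard deviation of $D$ among the states $U(\theta)\Psi_0$. This is the static projection noise, which is at most $\|f\|_\infty/\sqrt N$ for the ideal gas. For the interacting gas we keep it as a parameter. We claim that

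$$
\sup_{0\le\vartheta\le\pi}\Big|{\rm Prob}\Big[\frac DA\le\beta(\vartheta)\Big]-\frac\vartheta\pi\Big|\le C\Delta^{1/3},\qquad\Delta=\frac{\delta(1+t_0)^2+\sigma_N+\sqrt{(1+t_0)/N}}{|A|}.\tag{24}
$$

To prove this, assume $\Delta\le1$ and set $Z=D/A-\beta(\theta)$ at a fixed release time. In the state $U(\theta)\Psi_0$ we have $\langle|Z|\rangle\le C\Delta$. By Eq. (9), the true state then satisfies

$$
1-{\rm Re}\langle e^{iuZ}\rangle\le C(|u|\Delta+u^2\Delta^2).
$$

The truncation inequality for characteristic functions gives

$$
{\rm Prob}(|Z|>r)\le\frac r2\int_{-2/r}^{2/r}\big(1-{\rm Re}\langle e^{iuZ}\rangle\big)\,du\le C\Big(\frac\Delta r+\frac{\Delta^2}{r^2}\Big).
$$

For uniform $\theta$, ${\rm Prob}[\beta(\theta)\le\beta(\vartheta)]=\vartheta/\pi$. Since $\beta'=\sin(\xi\sin\theta)$ has only simple zeros, $\beta(\theta)$ falls in any interval of length $2r$ with probability at most $C\sqrt r$. The left side of Eq. (24) is therefore at most $C(\sqrt r+\Delta/r+\Delta^2/r^2)$. The choice $r=\Delta^{2/3}$ proves the claim.

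The arccosine-like cumulative distribution of Ref. [7] thus holds for the interacting gas whenever $\Delta$ is small. Its width measures the coherence $|\mathcal C_f|$.

## V. Centre-of-mass micromotion and quenches

The total momentum can be followed for longer, because it is controlled by $\varepsilon$ without a further integration over time. Write $\Phi=\Psi_0\chi$. The ground-state equation gives

$$
\langle K\rangle=\sum_j\int\Psi_0^2|\nabla_j\chi|^2,\qquad\langle P\rangle_\Phi=\sum_j\int\Psi_0^2\,{\rm Im}(\chi^*\partial_{x_j}\chi).
$$

Hence $|\langle P\rangle_\Phi|\le N\sqrt\varepsilon$. In the laboratory frame,

$$
\frac{\langle P\rangle_\Psi}N=\frac{\langle P\rangle_\Phi}N+\frac s{2\omega}\big[\beta\langle\cos x_1\rangle_\Phi-\alpha\langle\sin x_1\rangle_\Phi\big].\tag{25}
$$

By Eqs. (12) and (14), the two averages in the bracket change at a rate at most $C(\sqrt\varepsilon+1/\omega)$. Replacing them by their initial values costs $C[\delta(1+t)^2+t/\omega]/\omega\le C\delta(1+t)$. Since $\langle\sin x_1\rangle_0=0$, this proves Eq. (11) and completes the proof of the theorem.

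In the periodic box, the amplitude of this motion stays away from zero in the thermodynamic limit whenever $s_{\rm eff}\neq0$:

$$
s_{\rm eff}\langle\cos x_1\rangle_0\ge c\,s_{\rm eff}^2 .\tag{26}
$$

Indeed, let $\Psi_h$ be the ground state of $\bar H$ with the cosine term removed, and let $E_h\le CN$ be its energy. Its density is uniform. In this state, $\langle\bar H\rangle=E_h$ and $\langle i[\mathcal J_1,\bar H]\rangle=Ns_{\rm eff}/2$. Equation (15), with $\lambda$ a small negative multiple of $s_{\rm eff}$, gives $E_N\le E_h-cNs_{\rm eff}^2$. On the other hand, the variational principle for $E_h$ gives $E_N\ge E_h-\frac12Ns_{\rm eff}\langle\cos x_1\rangle_0$. These two bounds imply Eq. (26).

A sudden change of the drive can convert micromotion into slow motion [16,17]. Reference [7] proposed this as one source of asymmetry when the effective lattice is inverted. Let the amplitude jump from $\xi$ to $\xi'$ at a time $t_q\le\omega$, with driving phase $\theta_q$. The state $\Psi$ is continuous, but the kick changes. Applying Eq. (25) before and after the jump, we find that the new slow state $\Phi'$ starts with momentum

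$$
\frac{\langle P\rangle_{\Phi'}}N=\frac s{2\omega}\big[\beta_\xi(\theta_q)-\beta_{\xi'}(\theta_q)\big]\langle\cos x_1\rangle_0+O\big(\delta(1+t_q)\big),\tag{27}
$$

where the constant also depends on $\xi'$. This gives the initial left-right asymmetry of the interacting cloud, uniformly in $N$. At $\theta_q=\pm\pi/2$ both kicks equal the identity, so $\Phi'=\Phi$ exactly and the quench imparts no momentum.

## VI. Conclusion

We have shown that the micromotion law of a rapidly shaken lattice holds for an interacting Bose gas of arbitrary size. It holds for the mean populations and for the distribution of single shots, with a universal waveform and an amplitude fixed by the ground state. The proof rests on the bound $\varepsilon\le C\omega^{-4+2\eta}(1+t)^2$, valid up to $t=\omega$ although the local energy is unbounded.

The result is asymptotic in $\omega$ at a fixed smooth interaction, and it does not cover the zero-range limit. We have not evaluated the constants or treated a slow loading ramp, so we give no numerical error bar for the experiment of Ref. [7]. The time windows are not claimed to be optimal. Extending them, and including contact interactions, are the natural next steps.

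## References

[1] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[2] S. Rahav, I. Gilary, and S. Fishman, Phys. Rev. A **68**, 013820 (2003).

[3] N. Goldman and J. Dalibard, Phys. Rev. X **4**, 031027 (2014).

[4] A. Eckardt and E. Anisimovas, New J. Phys. **17**, 093039 (2015).

[5] E. Anisimovas, G. Žlabys, B. M. Anderson, G. Juzeliūnas, and A. Eckardt, Phys. Rev. B **91**, 245135 (2015).

[6] R. Desbuquois *et al.*, Phys. Rev. A **96**, 053602 (2017).

[7] M. Arnal, G. Chatelain, C. Cabrera-Gutiérrez, A. Fortun, E. Michon, J. Billy, P. Schlagheck, and D. Guéry-Odelin, *Beyond effective Hamiltonians: micromotion of Bose Einstein condensates in periodically driven optical lattices*, arXiv:1910.00661.

[8] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[9] T. Mori, T. Kuwahara, and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016); T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. **367**, 96 (2016).

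[10] D. Burgarth, R. Hillier, D. Lonigro, and L. Richter, *The Floquet–Magnus expansion of unbounded operators*, arXiv:2605.23734. For the bounded case, see A. Dey, D. Lonigro, K. Yuasa, and D. Burgarth, arXiv:2504.20533.

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

[12] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[13] E. G. Dalla Torre and D. Dentelski, *Statistical Floquet prethermalization of the Bose-Hubbard model*, arXiv:2005.07207.

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[15] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[16] A. Ridinger and C. Weiss, Phys. Rev. A **79**, 013414 (2009).

[17] P. W. Cleary, T. W. Hijmans, and J. T. M. Walraven, Phys. Rev. A **82**, 063635 (2010).
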